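\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}

\begin{document}

\title{Leveling Embedded Heegaard Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol and Freedman showed that when a coordinate function on a closed $3$-manifold $M\subset\R^4$ determines the Heegaard decomposition $X\cup_\Sigma Y$, the disk sets of $X$ and $Y$ lie within handlebody distance $2$. Their proof uses Fox's re-embedding theorem and Waldhausen's theorem on Heegaard decompositions of $S^3$. We replace both by a single isotopy of $\Sigma$ in $\R^3$, which makes one disk horizontal. A separate argument shows that the best constant is $1$.
\end{abstract}

\maketitle

\section{Introduction}

It is hard to decide which closed $3$-manifolds embed smoothly in $\R^4$. Agol and Freedman \cite{AF} found an obstruction in the curve complex which applies once one coordinate of the embedding has been prescribed. Our aim is to derive their obstruction from general position and cut-and-paste alone.

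Let $f$ be a Morse function on a closed connected orientable $3$-manifold $M$, and order its handles by index in the usual way. The $0$- and $1$-handles form a handlebody $Y$, and the $2$- and $3$-handles form a handlebody $X$. This is the Heegaard decomposition $M=X\cup_\Sigma Y$ determined by $f$.

For any $3$-manifold $H$ with boundary $\Sigma$, write $D(H)$ for the set of isotopy classes of essential simple closed curves on $\Sigma$ which bound disks in $H$. These are vertices of the curve complex $C(\Sigma)$. The \emph{handlebody distance} $d_H$ is the largest metric on the vertices in which $D(H)$ has diameter at most $1$ for every handlebody $H$. As in \cite{AF}, we take $\Sigma$ to have genus $g\ge2$; on a torus, distinct vertices are infinitely far apart. By work of Maher and Schleimer \cite{MS}, $d_H$ has infinite diameter, which makes the following an obstruction.

\vspace{.1in}
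\noindent\textbf{Theorem 3.1} (Agol--Freedman)\textbf{.} \emph{Let $M\subset\R^4$ be smoothly embedded, and let $M=X\cup_\Sigma Y$ be the Heegaard decomposition determined by the fourth coordinate. Then $d_H(D(X),D(Y))\le2$.}
\vspace{.1in}

The proof in \cite{AF} places $\Sigma$ in a level $3$-sphere, re-embeds it as a Heegaard surface by Fox's theorem \cite{Fox}, and then applies Waldhausen's theorem \cite{W}. A second argument there, based on Casson--Gordon \cite{CG}, has the constant $3$ and is directed at other ambient manifolds, which we do not consider.

We also begin by placing $\Sigma$ in $\R^3$ and finding a curve of $D(Y)$ with a compressing disk there. We then turn that disk until it is horizontal, and watch the level circles of $\Sigma$. One of them, at some moment, is within distance $1$ of both $D(X)$ and $D(Y)$.

Two ideas are borrowed. The disjoint disks in Lemma \ref{level} are Freedman's observation that each handlebody has a meridian system forming a $0$-framed unlink \cite[proof of Theorem 1]{F}. Finding disjoint compressions among moving level circles is the method of Rubinstein and Scharlemann \cite{RS}. The closest argument to ours is the first step of Rieck's proof of Waldhausen's theorem \cite{R}, in which a Heegaard surface of $S^3$ is shown to be weakly reducible. The new point is to hold a parallel copy of $\Sigma$ fixed in a position adapted to $X$. Compressions on that side then become disks in $X$ itself. As a result no re-embedding is needed, and a short form of Rieck's first step already gives the constant $2$.

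We give two estimates. The first is Theorem 3.1. The second, Theorem \ref{sharp}, uses the classical theorems to lower the constant to $1$, and plays no part in the proof of the first.

\section{Ambient Morse Theory and Level Circles}

An \emph{$i$-handle} on a closed surface $F\subset\R^3$ is a ball $D^i\times D^{3-i}\subset\R^3$ meeting $F$ exactly in $\partial D^i\times D^{3-i}$. Attaching it replaces this part of $F$ by $D^i\times\partial D^{3-i}$. Its \emph{core} is $D^i\times0$ and its \emph{cocore} is $0\times D^{3-i}$.

As the fourth coordinate increases, the slices of $M\subset\R^3\times\R$ change by ambient isotopy and by one $i$-handle for each critical point of index $i$. Undoing the isotopies, we obtain surfaces $\emptyset=F_0,F_1,\dots,F_n=\emptyset$ in $\R^3$, each arising from its predecessor by a handle. These are the handles of $M$. We are free to apply an isotopy of the pair $(\R^3,F_m)$ to all handles after $F_m$, since in $M$ this only isotopes attaching maps. By general position we may take the handles in order of index (Lemma \ref{ordered} in the Appendix). The surface reached after the $0$- and $1$-handles is then $\Sigma$.

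\begin{nota}
Write $\R^3\cup\infty=A\cup_\Sigma B$, where either letter may denote the bounded side. When we isotope $\Sigma$ in $\R^3$, its two sides and its curves are carried along.
\end{nota}

From now on, \emph{height} means the third coordinate of $\R^3$. A \emph{level circle} of a surface is a circle along which it meets a horizontal plane transversely. Any two level circles are equal or disjoint, and each persists, up to isotopy, under small perturbations of the surface.

\begin{lemma}\label{level}
Let $H$ be either $X$ or $Y$. Then $\Sigma$ can be isotoped in $\R^3$ so that all its level circles bound disks in $H$, and so that this remains true after small perturbations.
\end{lemma}

\begin{proof}
Take $H=Y$; for $X$, read the sequence of surfaces backwards. Before attaching each $1$-handle, move the ends of its core off the boundaries of the earlier cocores of $1$-handles, and the midpoint of its core off those cocores. Then make the handle thin. In this way the cocores of the $1$-handles become disjoint disks in $\R^3$. Their boundaries lie on $\Sigma$, and they are transverse to $\Sigma$ there. (Their interiors may cross $\Sigma$.)

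By an isotopy of $\R^3$, shrink each of these disks and turn it horizontal. Their boundaries are now level circles, and this persists under perturbation. In $Y$, the cocores cut the handlebody into balls. Any other level circle misses them, so it lies on the boundary of one of the balls and bounds a disk in $Y$.
\end{proof}

Call a closed surface in $\R^3$ \emph{generic} if its height function has finitely many critical points, each nondegenerate or of birth--death type, with at most two at any one height. By general position for one-parameter families of functions \cite{Cerf}, an arbitrarily small perturbation makes any isotopy of a surface generic at all times.

\begin{lemma}\label{compress}
Let $\Sigma\subset\R^3$ be generic, of genus $g\ge2$.
\begin{enumerate}
\item Some level circle of $\Sigma$ lies in $D(A)\cup D(B)$.
\item Let $\Sigma\times[0,1]\subset A$ be a collar of $\Sigma=\Sigma\times0$. Suppose that every level circle of $\Sigma'=\Sigma\times1$, projected to $\Sigma$, bounds a disk in $X$. Then some level circle of $\Sigma$ lies in $D(X)\cup D(B)$.
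\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut $\Sigma$ by horizontal planes, one between each two consecutive critical heights. Each piece contains at most two critical points, and so has Euler characteristic at least $-2$. If every cutting circle bounded a disk in $\Sigma$, then deleting the maximal such disks would leave a single piece, of Euler characteristic at most $1-2g\le-3$. So one of the planes contains a circle which is essential in $\Sigma$.

Among the essential circles in this plane choose an innermost one, $c$, and let $\Delta$ be the horizontal disk it bounds. The interior of $\Delta$ meets $\Sigma$ in inessential circles. Take one which is innermost on $\Sigma$, and exchange the disk it bounds in $\Delta$ for a push-off of the disk it bounds in $\Sigma$. After finitely many exchanges, $\Delta$ lies in $A$ or in $B$.

(2) Choose the planes above transverse to $\Sigma'$ as well. The exchanges only discard parts of $\Delta$ and add parts close to $\Sigma$, so the final disk $\Delta$ meets $\Sigma'$ in level circles of $\Sigma'$. If $\Delta\subset B$, we are done. Otherwise consider the component of $\Delta\cap(\Sigma\times[0,1])$ containing $c$. It is a planar surface whose other boundary circles are level circles of $\Sigma'$. Glue a copy of $X$ to the collar along $\Sigma'$. Those circles bound disks in this copy, and disk exchanges make the disks disjoint. Capping off the planar surface gives a disk bounded by $c$ in $X\cup(\Sigma\times[0,1])\cong X$. Thus $c\in D(X)$.
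\end{proof}

\section{The Distance Estimates}

\begin{proof}[Proof of Theorem 3.1]
Position $\Sigma$ by Lemma \ref{level} with $H=Y$, and perturb it to be generic. By Lemma \ref{compress}(1), some $y\in D(Y)$ bounds a disk $E\subset\R^3$ on one side of $\Sigma$. Call that side $B$.

Now reposition $\Sigma$, carrying $E$ along, by Lemma \ref{level} with $H=X$. Let $\Sigma'$ be a parallel copy of $\Sigma$ inside $A$, so close that its level circles also bound disks in $X$. Shrink $E$ and turn it horizontal by an isotopy supported near $E$, \emph{keeping $\Sigma'$ fixed}. This moves $\Sigma$ through surfaces $\Sigma_t$, $0\le t\le1$, each cobounding a collar with $\Sigma'$. Perturb the family to be generic at all times, and put
\begin{align*}
T_X&=\{t:\Sigma_t\text{ has a level circle in }D(X)\},\\
T_B&=\{t:\Sigma_t\text{ has a level circle in }D(B)\}.
\end{align*}
These sets are open because level circles persist, and they cover $[0,1]$ by Lemma \ref{compress}(2). The initial position gives $0\in T_X$. Since $y$ ends as a level circle, $1\in T_B$. As $[0,1]$ is connected, the two sets meet. Hence there are curves $x\in D(X)$ and $b\in D(B)$ which are equal or disjoint.

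It remains to check that $d_H(x,b)\le1$ and $d_H(b,y)\le1$. If we attach $2$-handles successively to one side of a collar of $\Sigma$, and fill the resulting boundary on that side with handlebodies, we obtain a handlebody bounded by $\Sigma$. Indeed, seen from the other direction, it consists of handlebodies joined by $1$-handles. Attaching the $2$-handles along $x$ and $b$ gives the first inequality.

For the second, let $E'\subset B$ be a disk bounded by $b$ and transverse to $E$. After disk exchanges, $E\cap E'$ consists of arcs, which cut $E'$ into disks. A regular neighborhood of $\Sigma\cup E\cup E'$ in $B$ is then a collar with $2$-handles attached, first one for $E$ and then one for each piece of $E'$. Filling it as above gives a handlebody in which both $b$ and $y$ bound disks. Therefore
\[
d_H(D(X),D(Y))\le d_H(x,b)+d_H(b,y)\le2.\qedhere
\]
\end{proof}

The second estimate is not elementary. Besides Alexander's theorem and the loop theorem, it uses the following results.
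\begin{itemize}
\item[(a)] For an embedding $M\subset S^4$ with ordered handles, the part of either complementary region above the level of $\Sigma$ is a $4$-dimensional $1$-handlebody \cite[\S4]{S}. Passing to the boundary, $X\cup_\Sigma B\cong\#^k(S^1\times S^2)$ for some $k\ge0$.
\item[(b)] In a Heegaard decomposition of $\#^k(S^1\times S^2)$ of genus at least $2$, some essential curve bounds disks on both sides (\cite{W} for $k=0$, \cite{H} for $k>0$).
\item[(c)] If $W$ is a compression body with $\partial_+W=\Sigma$, and $\partial_-W$ compresses in $X\cup_\Sigma W$, then some compressing disk for $\partial_-W$ meets $\Sigma$ in a single circle \cite[Lemma 1.1]{CG}.
\end{itemize}

\setcounter{theorem}{1}
\begin{theorem}\label{sharp}
Under the hypotheses of Theorem 3.1, $d_H(D(X),D(Y))\le1$. Equality occurs for an embedding of the $3$-torus.
\end{theorem}

\begin{proof}
Take $y\in D(Y)\cap D(B)$ as before. Compress $\Sigma$ into $B$ as far as possible, starting along $y$ and filling spheres with balls. This gives a compression body $W\subset B$ in which $y$ bounds a disk, and $\partial_-W$ is incompressible in $\overline{B\setminus W}$. If $W=B$, then (a) and (b) give a curve $x\in D(X)\cap D(B)$, and $d_H(x,y)\le1$.

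Otherwise $\partial_-W$ is nonempty. It compresses in $X\cup_\Sigma B$, whose fundamental group is free by (a), and hence it compresses in $X\cup_\Sigma W$. By (c), a curve $x\subset\Sigma$ which bounds a disk in $X$ is joined by an annulus in $W$ to an essential curve $x'\subset\partial_-W$. The curve $x$ is essential because $\partial_-W$ is $\pi_1$-injective in $W$. Fill $\partial_-W$ with handlebodies so that $x'$ bounds a disk. The result is a handlebody in which $x$ and $y$ both bound disks, so again $d_H(x,y)\le1$.

For equality, embed the $3$-torus by
\[
(\alpha,\beta,\gamma)\mapsto\bigl(\sin\alpha,\ (2+\cos\alpha)\sin\beta,\ r\sin\gamma,\ r\cos\gamma\bigr),
\]
where $r=4+(2+\cos\alpha)\cos\beta$. The fourth coordinate has eight critical points, all nondegenerate, at $\alpha,\beta,\gamma\in\{0,\pi\}$. Since the Betti numbers are $1,3,3,1$, it determines a decomposition of genus $3$. If $D(X)\cap D(Y)$ were nonempty, it would contain a separating curve. Then $\mathbb{Z}^3$ would be a free product of two groups of rank at most $2$, which is impossible.
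\end{proof}

\section{Appendix}

The ordering of ambient handles is classical \cite{KL}; see also \cite[\S4]{S} and \cite[Lemma 4.1]{AF}. We include the proof for completeness.

\begin{lemma}\label{ordered}
The handles in the sequence $F_0,\dots,F_n$ of Section 2 can be rearranged in $\R^3$ so that their indices are nondecreasing.
\end{lemma}

\begin{proof}
Suppose that an $i$-handle $h$ is followed immediately by a $j$-handle $h'$ with $j<i$, and let $F$ be the surface between them. The cocore of $h$ and the core of $h'$ are disks meeting $F$ exactly in their boundaries. Their dimensions add up to $(3-i)+j<3$, and the dimensions of their boundaries add up to less than $2$. So a small isotopy of $(\R^3,F)$ moves the second disk off the first. The handles are regular neighborhoods of these disks, each on its own side of $F$, so a further isotopy of the pair moves $h'$ off $h$. Apply these isotopies to $h'$ and to all later handles.

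Being disjoint, $h$ and $h'$ can now be attached in the opposite order with the same result. Finitely many such exchanges order the sequence. In $M$ this is the usual reordering of handles, by which $X$ and $Y$ were defined.
\end{proof}

\end{document}
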